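# Greedy Two-Choice Load Balancing on Vertex-Transitive Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In graphical two-choice allocation, the $n$ vertices of a graph are bins. Each ball samples a uniformly random edge and joins its lighter endpoint. The central question is how the gap between the largest and the smallest load depends on the graph.

Peres, Talwar, and Wieder proved that the gap is logarithmic on expanders. Their bound deteriorates with the expansion, and is already polynomial in $n$ on the three-dimensional torus.

We show that on vertex-transitive graphs expansion is unnecessary. For every $\varepsilon>0$, on every bounded-degree vertex-transitive graph of diameter $\mathrm{diam}\le n^{1-\varepsilon}$, the expected gap after any number of balls is $O(\log n+\mathrm{diam}/n^{1/2-\varepsilon})$. In particular, the greedy rule attains the optimal order $\log n$ whenever $\mathrm{diam}\le n^{1/2-\varepsilon}$, and the exponent $1/2$ is best possible. We also obtain the optimal order $\log n$ on the hypercube. The proof is a multiscale analysis of the exponential potential, applied to the times at which bins reach a given load.

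## 1 Introduction

Placing each ball in the lighter of two random bins keeps the loads balanced, however many balls are thrown [ABKU, BCSV]. In a network the two candidates are often required to be neighbors, which leads to the *graphical* process [KP, PTW]. The bins are the vertices of a graph $G$ and are initially empty. Each ball picks a uniform edge and goes to the less loaded endpoint, with ties broken by a fair coin. We write $\mathrm{Gap}(m)$ for the maximum load minus the minimum load after $m$ balls.

Peres, Talwar, and Wieder [PTW] bounded the gap on a regular graph by $O(\log n)$ divided by the normalized edge expansion. This is tight for expanders. To go beyond expansion, Alistarh, Nadiradze, and Sabour [ANS] studied a linear relative of the process, in which the two endpoints average their loads. They proved a bound of $O(\sqrt n\log n)$ on the cycle, and asked about other graph families and about the two-choice process itself. Averaging has since been analyzed on general regular graphs through effective resistance [BHHKR, Kra]. Those arguments use linearity, which the two-choice process lacks.

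**Contribution.** We bound the two-choice gap on vertex-transitive graphs. If the degree is bounded and $\mathrm{diam}\le n^{1-\varepsilon}$, then for every $m$,
$$
\mathbb E[\mathrm{Gap}(m)]=O\Big(\log n+\frac{\mathrm{diam}}{n^{1/2-\varepsilon}}\Big),
$$
and the same bound holds with high probability (Theorem 5.2). Thus the gap is logarithmic on every such graph of diameter at most $n^{1/2-\varepsilon}$.

Examples include the three-dimensional torus and the Heisenberg group over $\mathbb Z_p$, where [PTW] gives $O(n^{1/3}\log n)$. They also include cube-connected cycles and wrapped butterflies, where it gives $O(\log^2 n)$. The proof uses no coordinates or commutativity.

**Technical Argument.** The first step is a change of variables. We follow the time at which each bin receives its $k$-th ball. As $k$ grows, these real numbers evolve by a monotone, conservative map that is Lipschitz in independent exponential inputs. The difference between two copies driven by the same inputs is repeatedly averaged.

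This averaging acts only where neighboring loads are close, and it can stop on an edge for a long time. The second step shows, by induction on the distance $\ell$, that such interruptions do little harm. After roughly $\ell^2$ levels, the difference is nearly equal at most pairs of $\ell$-hop neighbors.

The third step bounds the exponential potential. We compare the potential of local quantiles at one radius with the same quantity at the next radius, by coupling the process to a freshly started copy. The errors are summable over all radii, and at the largest radius conservation of mass closes the estimate. Noise accumulated over $r^2$ levels is averaged over a ball of radius $r$. This is why quadratic volume growth, or diameter $\sqrt n$, is the threshold.

**Lower Bound.** On a regular graph, every allocation rule has $\sup_m\mathbb E[\mathrm{Gap}(m)]=\Omega(\log n)$ [BF]. Below our threshold, the greedy rule is therefore optimal up to a constant factor among all rules.

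On the $L\times K$ torus with $3\le K\le L$, Okechukwu [Ok1] proved a greedy lower bound of order $\sqrt{L/K}$, which is the order of $\mathrm{diam}/\sqrt n$. Hence our exponent $1/2$ cannot be increased, and on these tori our bound is tight up to the factor $n^{\varepsilon}$.

**Extensions and Overview.** Sections 2, 3 and 4 carry out the three steps, and Section 5 deduces the gap bound. Appendix A treats edge-transitive graphs of growing degree. For the hypercube it gives $O(\log n)$ in place of the $O(\log^2n)$ that follows from [PTW].

**Related Work.** The closest earlier result is [PTW], whose exponential potential we use. Lemma 2.3 is a version of their drift calculation. An equilibrium analogue of its part (a) is due to Olesker-Taylor, Sauerwald, and Zanetti, as reported in [Ok1]. Polylogarithmic gaps on poorly expanding graphs were known for other rules, which inspect distant bins [BF, Ok2]. Induction over hop distances appears in [ANS]. Our tokens resemble the edge marks used in [Ok1] to follow one extra ball.

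We also borrow several general ideas. Replacing heights by arrival times is familiar from last-passage percolation. The contraction of monotone conservative maps goes back to Crandall and Tartar [CT]. Waiting for a degenerate edge to conduct appears in Mourrat and Otto [MO]. Lemma 2.2(e) uses Davies' exponential weights [Dav], and comparison with a nearby typical input is Talagrand's method [Tal]. The one geometric input is a growth theorem of Tessera and Tointon [TT].

## 2 Two-Choice Allocation, Level by Level

**Preliminaries.** Let $G=(V,E)$ be a connected, simple, vertex-transitive graph with $n\ge2$ vertices and degree $d$. Let $\mathrm{vol}(r)$ be the number of vertices in a ball of radius $r$. Distances between edges are measured in the line graph.

Fix $\kappa\in(0,1]$ such that every orbit of $\mathrm{Aut}(G)$ on $E$ has at least $\kappa|E|$ edges. One can always take $\kappa=1/d$. An invariant nonnegative function on $E$ is everywhere at most $1/\kappa$ times its average.

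The letters $c,C$ denote positive absolute constants unless stated otherwise. We write $A\lesssim B$ for $A\le(2d)^{C(\kappa)}B$. The symbol $\operatorname{avg}$ denotes a uniform average, norms of vectors are Euclidean, and $\chi(x)=\min\{1,x_+\}$. For $\mu:V\to[0,\infty)$, a function $\phi$ on edges, a function $\psi_v(k)$, and an integer interval $I$, put
$$
\mu[\phi]=\sum_v\frac{\mu_v}{d}\sum_{e\ni v}\phi_e,\qquad
\|\nabla\mu\|_1=\sum_v\sum_{u\sim v}|\mu_u-\mu_v|,\qquad
\langle\psi\rangle_{\mu,I}=\operatorname*{avg}_{k\in I}\sum_v\mu_v\psi_v(k).
$$

A *kernel* is an $\mathrm{Aut}(G)$-invariant stochastic matrix on $V$. Kernels are doubly stochastic, so the largest entry of a product of kernels is at most the largest entry of any factor.

For an integer $r\ge0$, let $K_r(v,\cdot)$ be uniform on the ball around $v$ whose radius $r'\in[r,2r]$ minimizes $x=\mathrm{vol}(r'+1)/\mathrm{vol}(r')$. Since $x\le d+1$ and $x^{r+1}\le\mathrm{vol}(2r+1)$,
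$$
K_r(v,u)\le\frac1{\mathrm{vol}(r)},\qquad \|\nabla K_r(v,\cdot)\|_1\le 2d(x-1)\lesssim\frac{\log\mathrm{vol}(2r+1)}{r+1}.\tag{1}
$$

We use two facts about a vector $\omega$ of independent $\mathrm{Exp}(1)$ variables [Tal, BL]. If $F$ is $L$-Lipschitz and $\mathbb P(\mathcal A)\ge1/2$, then
$$
\operatorname{Var}F(\omega)\le4L^2,\qquad \mathbb P(\operatorname{dist}(\omega,\mathcal A)\ge x)\le Ce^{-cx}.\tag{2}
$$

**Levels and tokens.** Give each ordered pair $(u,v)$ of neighbors a *token*. It serves $u$ when the load of $u$ is at most that of $v$, and otherwise serves $v$. Each token provides service at rate $1/d$. Vertex $v$ receives its $k$-th ball when the service collected since its previous ball reaches $\omega_v(k)$. The *noise* variables $\omega_v(k)$ are independent $\mathrm{Exp}(1)$. By memorylessness, the successive load vectors form exactly the greedy process.

Let $T_v(k)$ be the time at which $v$ receives its $k$-th ball, with $T_v(0)=0$. Let $S_{uv}(k)=\max\{T_u(k),T_v(k)\}$. We call $k$ the *level*.

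Level $k$ is determined by $S(k-1)$ and $\omega(k)$ as follows. Token $(u,v)$ is released at time $S_{uv}(k-1)$. It serves $u$ until $u$ has collected $\omega_u(k)$, and then $v$ until $v$ has collected $\omega_v(k)$, skipping a vertex that has already finished. Thus
$$
d\,\omega_v(k)=\sum_{u\sim v}\Big[\big(T_v(k)-S_{uv}(k-1)\big)_++\big(T_v(k)-\max\{S_{uv}(k-1),T_u(k)\}\big)_+\Big],\tag{3}
$$
and both tokens of $uv$ finish at time $S_{uv}(k)=\max\{S_{uv}(k-1),T_u(k),T_v(k)\}$.

This rule makes sense for any $S(0)\in\mathbb R^E$ and any positive noise. We call the resulting sequence a *solution*. Adding a constant to $S(0)$ shifts all times by that constant. Every solution satisfies
$$
\operatorname{avg}S(k)-\operatorname{avg}S(k-1)=\operatorname{avg}\omega(k),\qquad \min S(k-1)\le T_v(k)\le\max S(k-1)+\omega_v(k).\tag{4}
$$

Write $\hat S=S-\operatorname{avg}S$. For the random solution started from zero and a parameter $\theta\neq0$, define
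$$
\sigma(k)^2=\mathbb E\operatorname{avg}\hat S(k)^2,\qquad X(k)=\theta\hat S(k),\qquad Z(k)=\mathbb E\operatorname{avg}e^{X(k)}.
$$

For distinct edges $e,f$ meeting at $v$, define the *activity*
$$
a_{ef}(k)=\chi\big(T_v(k)-\max\{S_e(k-1),S_f(k-1)\}-1\big).
$$
For two activity fields, put $|a-a'|_v^2(k)=\sum_{e,f\ni v}(a_{ef}(k)-a'_{ef}(k))^2$.

**Comparing two solutions.** Let $S,S'$ be solutions with noises $\omega,\omega'$, and let $h=S'-S$. Fix a level $k$ and a vertex $v$, and let $\eta_v=T'_v(k)-T_v(k)$.

Each of the $2d$ tokens that visit $v$ arrives at some time $s$ and leaves at time $\max\{s,T_v(k)\}$. Let $h^{\rm in}$ and $h^{\rm out}$ be the differences of these times between the two solutions. Then, summing over these tokens,
$$
h^{\rm out}\text{ lies between }h^{\rm in}\text{ and }\eta_v,\qquad \sum(h^{\rm out}-h^{\rm in})=d\,(\omega'_v(k)-\omega_v(k)).\tag{5}
$$

Suppose that $\omega=\omega'$. For a $C^1$ function $\Phi$, define the *dissipation*
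$$
D^\Phi_v(k)=\sum\big(\Phi(h^{\rm in})-\Phi(h^{\rm out})\big)=\sum\int_{h^{\rm out}}^{h^{\rm in}}\big(\Phi'(x)-\Phi'(\eta_v)\big)\,dx.\tag{6}
$$
If $\Phi$ is convex, every integral here is nonnegative by (5).

Let $\mathcal J^\Phi_{v,e}$ be the sum of $\Phi(h^{\rm out})-\Phi(h^{\rm in})$ at $v$ over the two tokens of $e$. Over its two visits, a token of $e$ changes its difference from $h_e(k-1)$ to $h_e(k)$. Hence, for any $\mu$,
$$
\mu[\Phi(h(k))]-\mu[\Phi(h(k-1))]=-\frac1d\sum_v\mu_vD^\Phi_v(k)+\frac1{2d}\sum_v\sum_{u\sim v}(\mu_u-\mu_v)\mathcal J^\Phi_{v,uv}.\tag{7}
$$

**Lemma 2.1.** *If $\omega=\omega'$ and $\Phi$ is convex and $C^1$, then $\sum_e\Phi(h_e(k))$ is nonincreasing in $k$. For arbitrary noises on levels $1,\dots,t$,*
$$
\max_{k\le t}\|h(k)\|^2+\sum_{k\le t}\sum_v|a-a'|^2_v(k)\lesssim\|h(0)\|^2+t\,\|\omega-\omega'\|^2 .
$$

*Proof.* The first claim is (7) with constant $\mu$. For the second, fix $k$ and put $\xi=\omega'(k)-\omega(k)$. Define
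$$
D_v=\sum\big[(h^{\rm in}-\eta_v)^2-(h^{\rm out}-\eta_v)^2\big]\ge\sum(h^{\rm in}-h^{\rm out})^2 .
$$
By (5),
$$
2\|h(k)\|^2+\sum_vD_v=2\|h(k-1)\|^2+2d\sum_v\eta_v\xi_v.
$$

By (3), in each solution some token that starts at $v$ serves $v$ for a positive time. Such a token for $S$ has $h^{\rm out}\ge\eta_v$, and such a token for $S'$ has $h^{\rm out}\le\eta_v$. So $|\eta_v|\le\max_{e\ni v}|h_e(k-1)|+\sqrt{D_v}$. Cauchy–Schwarz now gives
$$
\|h(k)\|^2+\tfrac14\sum_vD_v\le\big(\|h(k-1)\|+d\|\xi\|\big)^2 .
$$
Iterate this, and use $\sum_k\|\omega'(k)-\omega(k)\|\le\sqrt t\,\|\omega'-\omega\|$. Finally, $h^{\rm out}-h^{\rm in}$ is the difference of a token's service times at $v$, so $|a-a'|_v^2\lesssim D_v$. ∎

We also need local forms of this contraction. Take two solutions with a common noise, and numbers $\theta\ne0$, $b\in\mathbb R$ and $0<\delta\le\min\{1,|\theta|\}$. Let $D=D^\Phi$ for $\Phi(x)=(\theta x-b)_+^2$, and put
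$$
g=(\theta h-b)_+,\qquad \mathcal C=\delta+D/\delta\ \ge\ 2\sqrt D .
$$
We call any pair $(g,\mathcal C)$ obtained in this way a *profile*.

**Lemma 2.2.** *Every profile has the following properties.*

*(a) $|g_{uv}(k)-g_{uv}(k-1)|\le\mathcal C_u(k)+\mathcal C_v(k)$.*

*(b) If $e,f$ meet at $v$ and $a_{ef}(k)>0$ in the solution $S$, then $|g_e(k-1)-g_f(k-1)|\le2\mathcal C_v(k)$.*

*(c) For each probability vector $\mu$ there is a probability vector $\nu$, depending only on $\mu$, with the following property. Let $k,k'\in[0,t]$, $x\ge0$ and $y>0$. If $\mu[\mathbf 1\{g(k)\le x\}]\ge\frac34$ and $\mu[\mathbf 1\{g(k')\ge x+y\}]\ge\frac34$, then*
$$
y\lesssim\big(t\|\nabla\mu\|_1+\sqrt t\big)\langle\mathcal C\rangle_{\nu,[1,t]}.
$$

*(d) $\mu[g(k)^2]-\mu[g(k-1)^2]\lesssim\sum_v\sum_{u\sim v}|\mu_u-\mu_v|\big(\delta\, g_{uv}(k-1)^2+D_v(k)/\delta\big)$.*

*(e) Let $t\ge(2d)^C$, and suppose $\mu_u\le\exp(t^{-2/3})\mu_v$ whenever $u\sim v$. Then $\mu[e^{\theta h(k)}]\le2\mu[e^{\theta h(0)}]$ for all $k\le t$.*

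*Proof.* Let $g^{\rm in},g^{\rm out},g^\eta$ be the values of $(\theta x-b)_+$ at $h^{\rm in},h^{\rm out},\eta_v$. By (5) and (6), each token at $v$ satisfies
$$
(g^{\rm in}-g^{\rm out})^2\le D_v,\qquad 2|\theta|\,|h^{\rm in}-h^{\rm out}|\,|g^{\rm out}-g^\eta|\le D_v.\tag{8}
$$
The first inequality gives (a).

For (b), consider the token of $e$ that starts at $v$. In $S$ it serves $v$ for a time $s>1$, and $h^{\rm out}=\max\{h^{\rm in}-s,\eta_v\}$. So either $h^{\rm out}=\eta_v$ or $|h^{\rm in}-h^{\rm out}|>1$. In both cases (8) gives
$$
|g_e(k-1)-g^\eta|\le\sqrt{D_v}+\frac{D_v}{2|\theta|}\le\mathcal C_v.
$$
The same holds for $f$.

For (c), let $\psi$ increase smoothly from $0$ at $x$ to $1$ at $x+y$, with $|\psi'|\le C/y$ and $|\psi''|\le C/y^2$. Put $\Psi(h)=\psi(\theta h-b)$. As $x\ge0$, both functions $Cy^{-2}\Phi\pm\Psi$ are convex, so $|D^\Psi|\le CD/y^2$. Also $|\mathcal J^\Psi_{v,e}|\le C\sqrt{D_v}/y$ by (8). Summing (7) between $k$ and $k'$ gives
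$$
1\lesssim y^{-1}t\|\nabla\mu\|_1\langle\sqrt D\rangle_{\mu',[1,t]}+y^{-2}t\langle D\rangle_{\mu,[1,t]},
$$
where $\mu'$ is the probability vector proportional to $\sum_{u\sim v}|\mu_u-\mu_v|$ (take $\mu'=\mu$ if this vanishes). Since $\langle D\rangle^{1/2}\le\langle\mathcal C\rangle$, we can take $\nu=(\mu+\mu')/2$.

Next, (8) shows that for $e=uv$ and every $\delta'\in(0,1]$,
$$
|\mathcal J^\Phi_{v,e}|\le4\sqrt{D_v}\big(g_e(k-1)+\sqrt{D_u}+\sqrt{D_v}\big)\le C\big(\delta'g_e(k-1)^2+(D_u+D_v)/\delta'\big).
$$
Inserting this into (7) with $\delta'=\delta$ proves (d).

For (e), take $\delta'$ to be a large constant times $d\,t^{-2/3}$. The terms containing $D$ are then absorbed by the negative term in (7), which leaves $\mu[g(k)^2]\le(1+Cd\,t^{-4/3})\mu[g(k-1)^2]$. Iterate, and integrate over $b$ using
$$
\int e^b(z-b)_+^2\,db=2e^z.\tag{9}
$$
∎

The last lemma of this section concerns the random solution started from zero.

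**Lemma 2.3.** *Let $t,r\ge1$.*

*(a) For every edge $uv$, $\operatorname{avg}_{0\le k<t}\mathbb E|T_u(k)-T_v(k)|\le2/\kappa$.*

*(b) $\sigma(t)^2\lesssim r^2+t/\mathrm{vol}(r)$.*

*(c) Suppose $|\theta|\le1/4$ and $\theta^2n\ge100\log n$. For edges $e,f$ at distance at most $r$,*
$$
\sum_{k=1}^t\mathbb E\big|e^{X_e(k)}-e^{X_f(k)}\big|\le\frac{Cr|\theta|}{\kappa}\sum_{k=1}^tZ(k).
$$

*Proof.* All expectations below are finite by (4). Condition on the levels below $k$. An unfinished vertex finishes level $k$ at a rate equal to its current service rate. Both tokens of $e$ are serving exactly during $[S_e(k-1),S_e(k))$. Therefore
$$
\mathbb E\operatorname*{avg}_v\phi(T_v(k))=\mathbb E\operatorname*{avg}_e\int_{S_e(k-1)}^{S_e(k)}\phi(x)\,dx,\tag{10}
$$
where $\phi$ may depend on the lower levels. For monotone $\phi$ we also have
$$
\operatorname{avg}\phi(S(k))-\operatorname{avg}\phi(T(k))=\pm\tfrac12\operatorname*{avg}_{uv}|\phi(T_u(k))-\phi(T_v(k))|,\tag{11}
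$$
with the plus sign for increasing $\phi$ and the minus sign for decreasing $\phi$.

Put $\tilde T(k)=T(k)-k$ and $\tilde S(k)=S(k)-k$. Let $\phi$ be increasing, of polynomial growth, with primitive $F$. Apply (10) to $\phi(\cdot-k+1)$ and sum over $k$:
$$
\sum_{k=1}^t\mathbb E\operatorname{avg}\phi(\tilde T(k)+1)=\sum_{k=1}^t\mathbb E\operatorname{avg}\big[F(\tilde S(k)+1)-F(\tilde S(k))\big]+\mathbb E\operatorname{avg}F(\tilde S(t))-F(0).
$$
The last difference is nonnegative by (4) and Jensen's inequality. The bracket is at least $\phi(\tilde S(k))$. By (11),
$$
\sum_{k=1}^t\mathbb E\operatorname*{avg}_{uv}|\phi(\tilde T_u(k))-\phi(\tilde T_v(k))|\le2\sum_{k=1}^t\mathbb E\operatorname{avg}\big[\phi(\tilde T(k)+1)-\phi(\tilde T(k))\big].\tag{12}
$$
Taking $\phi(x)=x$ proves (a).

For (b), let $s^2=\operatorname{avg}_{1\le k\le t}\mathbb E\tilde T_v(k)^2$. Take $\phi(x)=x|x|$, so that $(x-y)^2\le2|\phi(x)-\phi(y)|$. Summing (12) along a path gives
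$$
\operatorname*{avg}_k\mathbb E(\tilde T_u(k)-\tilde T_v(k))^2\lesssim r(s+1)\qquad\text{if }\operatorname{dist}(u,v)\le2r+1.
$$
The variable $K_r(v,\cdot)[\tilde S(k)]$ has mean zero by transitivity. Its variance is $\lesssim t/\mathrm{vol}(r)$ by (2) and Lemma 2.1. Hence $s^2\lesssim r(s+1)+t/\mathrm{vol}(r)$, and so
$$
\operatorname*{avg}_{1\le k\le t}\sigma(k)^2\le2s^2\lesssim r^2+t/\mathrm{vol}(r).
$$
Comparing with a copy restarted from zero at level $k$, Lemma 2.1 gives $\sigma(t)\le\sigma(k)+\sigma(t-k)$. Averaging over $k$ proves (b).

For (c), let $\xi=\operatorname{avg}\omega(k)-1$. By (4), $\max X(k)\le\max X(k-1)+|\theta|\max\omega(k)$. Chernoff's bound gives $\mathbb P(|\xi|>|\theta|)\le2e^{-\theta^2n/8}$, and $\mathbb Ee^{2|\theta|\max\omega(k)}\le2n$. So by Cauchy–Schwarz,
$$
\mathbb E\big[\max e^{X(k)};\,|\xi|>|\theta|\big]\le2n^{5/2}e^{-\theta^2n/16}Z(k-1)\le\theta^2Z(k-1).\tag{13}
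$$

Take $\phi(x)=\exp(\theta(x-\operatorname{avg}S(k-1)-1))$, so that $\phi(S(k))=e^{\theta\xi}e^{X(k)}$. By (13), the quantity $Z'_k=\mathbb E\operatorname{avg}\phi(S(k))$ is at least $(1-\theta^2)Z(k)-\theta^2Z(k-1)$. Equations (10) and (11) give
$$
\frac{|\theta|}2\,\mathbb E\operatorname*{avg}_{uv}|\phi(T_u(k))-\phi(T_v(k))|=e^{-\theta}Z(k-1)-(1-\theta)Z'_k .
$$
Since $Z(0)=1\le Z(t)$, the right side sums to at most $C\theta^2\sum_{k=1}^tZ(k)$. On the event $|\xi|\le|\theta|$, sum along a path from $e$ to $f$. On its complement, use (13). ∎

## 3 Bounding the Differences Between $\ell$-Hop Neighbors

Fix an integer $J\ge1$ and a number $C_\sigma\ge1$. In this section we assume that
$$
\sigma(k)^2\le C_\sigma\sqrt k\tag{14}
$$
for all $k$ smaller than the number of levels under consideration. This is verified in Section 5. In Sections 3 and 4, $\lesssim$ may hide a factor $(2dC_\sigma)^{C(\kappa,J)}$.

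Let $a$ be the activity of the solution started from zero. Let $a^{(w)}$ be the activity obtained from the same noise when the state is reset to zero after every $w$ levels. Different blocks of $a^{(w)}$ are independent.

**Lemma 3.1.** *If $w\le t$ are powers of two, then $\operatorname{avg}_{1\le k\le t}\mathbb E|a-a^{(w)}|^2_v(k)\lesssim w^{-1/2}$ for every $v$.*

*Proof.* The fields $a^{(2w)}$ and $a^{(w)}$ agree on the first half of each block of length $2w$. On the second half, they come from solutions whose initial difference is, up to a constant, a copy of $\hat S(w)$. By Lemma 2.1 and transitivity, their mean squared difference per vertex and level is $\lesssim\sigma(w)^2/w\lesssim w^{-1/2}$. Now apply the triangle inequality in $L^2$ along $w,2w,\dots,t$. ∎

Given a noise $\omega$ and a profile $(g,\mathcal C)$, define the *defect*
$$
\mathcal N_v(k)=\sum_{e,f\ni v}a_{ef}(k)^2\,\mathbf 1\{|g_e(k-1)-g_f(k-1)|>2\mathcal C_v(k)\}.
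$$
Here $a$ is computed from $\omega$, but the profile may come from a *different* noise. Section 4 uses this freedom.

**Lemma 3.2.** *Let $M\ge2$ be a power of two and $U=1+\log\mathrm{vol}(M^J)$. Let $0\le j\le J$, $\ell=M^j$ and $I=[1,M^{2j+4}]$. For any edges $e,f$ at distance at most $\ell$, there are a probability vector $\nu_{ef}$ and a function $\beta_{ef}(\omega)\in[0,1]$ of the noise in $I$, with $\mathbb E\beta_{ef}\lesssim1/M$, such that*
$$
\operatorname*{avg}_{k\in I}\mathbf 1\{|g_e(k)-g_f(k)|>\lambda\}\lesssim\beta_{ef}+\ell\,\langle\mathcal N\rangle_{\nu_{ef},I}+\frac{UM^6\ell}{\lambda}\langle\mathcal C\rangle_{\nu_{ef},I}\tag{15}
$$
*for every $\omega$, every profile and every $\lambda>0$. The family $\nu_{ef}$ can be chosen equivariant under $\mathrm{Aut}(G)$.*

*Proof.* The inequality is linear in $(\beta,\nu)$, so equivariance follows by averaging over automorphisms. We prove the rest by induction on $j$.

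**Base case.** Let $e\ne f$ meet at $v$. For an edge $e=uv$, write $\nabla_e=|T_u(k-1)-T_v(k-1)|$. A vertex is served at rate at most $2$. So $a_{ef}(k)=1$ whenever $\omega_v(k)\ge2(\nabla_e+\nabla_f+2)$. By Lemma 2.3(a) and Jensen's inequality, the average of $\mathbb Ea_{ef}^2$ over any initial interval of levels is at least $p=e^{-8/\kappa-4}$.

Take $w=M^3$. Then $\operatorname{avg}_I(a^{(w)}_{ef})^2$ is an average of $M$ independent variables in $[0,1]$, each of mean at least $p$. Let $\beta_{ef}$ be the indicator of $\operatorname{avg}_Ia_{ef}^2<p/8$. Chebyshev's inequality, Lemma 3.1, and the bound $a^2\ge\frac12(a^{(w)})^2-(a-a^{(w)})^2$ give $\mathbb E\beta_{ef}\lesssim1/M$.

Let $\nu$ be uniform on the three endpoints of $e$ and $f$. If $\beta_{ef}=1$ or $\langle\mathcal N\rangle_{\nu,I}\ge p/24$, then (15) is trivial. Otherwise $|g_e(k-1)-g_f(k-1)|\le2\mathcal C_v(k)$ for some $k\in I$. Lemma 2.2(a) then gives $|g_e-g_f|\lesssim M^4\langle\mathcal C\rangle_{\nu,I}$ throughout $I$, and (15) follows.

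**Induction step.** Assume the claim for $\ell=M^j$ with $j<J$. Put $w=M^{2j+4}$ and $I=[1,M^2w]$. Given $e,f$ at distance at most $M\ell$, choose edges $e=e_0,e_1,\dots,e_M=f$ with consecutive distances at most $\ell$.

Let $\mu_i=K_{\lfloor(\ell-1)/2\rfloor}(v_i,\cdot)$, where $v_i$ is an endpoint of $e_i$. Then $\mu_i[\cdot]$ charges only edges within distance $\ell$ of $e_i$, and $\|\nabla\mu_i\|_1\lesssim U/\ell$ by (1). For $1\le i\le M$, evaluating $g$ at level $k$, define
$$
F_i(k,\lambda)=\mathbf 1\{|g_{e_{i-1}}-g_{e_i}|>\lambda\}+\mu_{i-1}[\mathbf 1\{|g-g_{e_{i-1}}|>\lambda\}]+\mu_i[\mathbf 1\{|g-g_{e_i}|>\lambda\}].
$$

Apply the induction hypothesis on each of the $M^2$ blocks of length $w$. The activity there is $a^{(w)}$, whose defect is at most $2\mathcal N+2|a-a^{(w)}|^2$. For suitable deterministic probability vectors $\nu_i$, we get
$$
\operatorname*{avg}_{k\in I}F_i(k,\lambda)\lesssim\beta_i+\xi_i+\ell\langle\mathcal N\rangle_{\nu_i,I}+\frac{UM^6\ell}\lambda\langle\mathcal C\rangle_{\nu_i,I}.\tag{16}
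$$
Here $\beta_i$ is an average of $M^2$ independent variables in $[0,1]$, each of mean $\lesssim1/M$. The term $\xi_i=\ell\langle|a-a^{(w)}|^2\rangle_{\nu_i,I}$ has mean $\lesssim\ell/\sqrt w=M^{-2}$ by Lemma 3.1.

Let $c_*$ be $1/16$ divided by the implied constant in (16). Suppose that
$$
\max\{\beta_i,\ \xi_i,\ \ell\langle\mathcal N\rangle_{\nu_i,I}\}\le c_*\quad\text{for all }i.\tag{17}
$$
Set $\lambda_i=UM^6\ell\langle\mathcal C\rangle_{\nu_i,I}/c_*$. By (16), for each $i$ there is a level $k_i\in I$ with $F_i(k_i,\lambda_i)\le\frac14$.

Now let $k\in I$ be any level with $F_1(k,\lambda/4)\le\frac14$ and $F_M(k,\lambda/4)\le\frac14$. Put $k_0=k_{M+1}=k$ and $\lambda_0=\lambda_{M+1}=\lambda/4$. We pass from $e_{i-1}$ to $e_i$ at level $k_i$, which changes $g$ by at most $\lambda_i$. Between these moves we use Lemma 2.2(c). For $0\le i\le M$ it gives
$$
|g_{e_i}(k_i)-g_{e_i}(k_{i+1})|-\lambda_i-\lambda_{i+1}\lesssim\Big(\frac{|I|U}{\ell}+\sqrt{|I|}\Big)\langle\mathcal C\rangle_{\nu_i',I}\lesssim UM^6\ell\,\langle\mathcal C\rangle_{\nu'_i,I},
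$$
with deterministic $\nu_i'$. Let $\nu_{ef}$ be the average of all the $\nu_i$ and $\nu'_i$. Summing along the chain,
$$
|g_e(k)-g_f(k)|\le\lambda/2+\Sigma,\qquad \Sigma\lesssim UM^6(M\ell)\langle\mathcal C\rangle_{\nu_{ef},I}.
$$

Consequently, whether or not (17) holds, for every $k\in I$ the indicator of $|g_e(k)-g_f(k)|>\lambda$ is at most
$$
4F_1(k,\lambda/4)+4F_M(k,\lambda/4)+\frac{2\Sigma}\lambda+\sum_{i=1}^M\Big(\mathbf 1\{\beta_i>c_*\}+\frac{\xi_i+\ell\langle\mathcal N\rangle_{\nu_i,I}}{c_*}\Big).
$$
Averaging over $k$ and using (16) proves (15) at distance $M\ell$, with
$$
\beta_{ef}=\min\Big\{1,\ \beta_1+\beta_M+\sum_i\big(\mathbf 1\{\beta_i>c_*\}+\xi_i\big)\Big\}.
$$
If some $\mathbb E\beta_i$ exceeds $c_*/2$, then $M\lesssim1$, and $\mathbb E\beta_{ef}\lesssim1/M$ is trivial. Otherwise Chebyshev's inequality gives $\mathbb P(\beta_i>c_*)\lesssim M^{-2}$, and again $\mathbb E\beta_{ef}\lesssim1/M$. ∎

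## 4 Upper Bounding the Exponential Potential

Fix $\theta\neq0$ and a number of levels $N$. Fix integer radii $1\le r_0<\dots<r_p$ with $r_{j+1}\ge2r_j$ and $r_p\ge\mathrm{diam}$. For each $j<p$ choose a power of two $M=M_j$. Suppressing the index $j$, define
$$
R=M^J,\qquad U=1+\log\mathrm{vol}(R),\qquad w=M^{2J+4}.
$$
Let $t$ be the least power of two with $t\ge U^2M^{2J+16}$, and let $\rho=M\log\mathrm{vol}(2t)$.

We assume the following conditions, the last three for every $j<p$. Here $c_0\le1/4$ is a small absolute constant and $C_0=C_0(\kappa,J)$ is large.

- **(C1)** $|\theta|\le c_0\kappa/r_0$, $\ \theta^2n\ge100\log n$, and $\sum_jM_j^{-1/5}\le1/40$.
- **(C2)** $M\ge(2dC_\sigma)^{C_0}$, $\ M^{J-3}\le r_j$, $\ 7r_{j+1}\le R$, and $\theta^2t\ge1$.
- **(C3)** $\mathrm{vol}(r_j)\ge M^2\rho^2\big(\theta^2\min\{t,N\}+Rt/w\big)$.
- **(C4)** Inequality (14) holds for all $k<\min\{t,N\}$.

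These conditions are unchanged when $\theta$ is replaced by $-\theta$, and they remain true when $N$ decreases. By (C2), any fixed positive power of $M$ dominates the constants hidden in $\lesssim$.

Let $P_j=K_{r_0}^2\cdots K_{r_j}^2$. Let $\alpha_0=0.95$ and $\alpha_{j+1}=\alpha_j-M_j^{-1/5}$, so that $\alpha_j>0.9$ for all $j$. For a vertex $v$ and a level $k$, define a smoothed local quantile $Q_j(k)$ by
$$
H_j(L)=P_j(v,\cdot)[\chi(X(k)-L)],\qquad Q_j(k)=\max\{L:H_j(L)\ge\alpha_j\}.
$$
The joint law of these quantiles does not depend on $v$. The loss in passing to the next radius is
$$
\Delta_j(k)=\mathbb E\big(e^{Q_j(k)}-e^{Q_{j+1}(k)}\big)_+=\int e^L\,\mathbb P\big(Q_{j+1}(k)<L\le Q_j(k)\big)\,dL.\tag{18}
$$

**Lemma 4.1.** *Let $j<p$. If $t<N$, assume also that $\operatorname{avg}_{1\le i\le t}Z(i)\le50$. Then*
$$
\sum_{k=1}^N\Delta_j(k)\le M^{-1/5}\sum_{k=1}^NZ(k).
$$

*Proof.* We first treat the levels $k>t$, so suppose $t<N$. Put $\Lambda=100$, and call $i\in[1,t]$ *regular* if $Z(i)\le\Lambda$. At least half of these indices are regular.

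**Step 1: a fresh copy.** Fix a level $k_0$, and let $\omega$ be the noise of the next $t$ levels. With this noise, run a solution $S^{\rm fr}$ from zero and a second solution from $\hat S(k_0)$. Let $h$ be the second minus the first. Let $a$ be the activity of $S^{\rm fr}$, and put $Y=\theta\hat S^{\rm fr}$. By (4), $h$ has average zero, so
$$
X(k_0+i)=Y(i)+\theta h(i).
$$
Here $Y(i)$ has the law of $X(i)$, and $\theta h(0)=X(k_0)$ is independent of $\omega$.

Write $P_j=AB_1$ and $P_{j+1}=AB_2$, where
$$
A=K_{r_0}^2\cdots K_{r_{j-1}}^2K_{r_j},\qquad B_1=K_{r_j},\qquad B_2=K_{r_j}K_{r_{j+1}}^2 .
$$
All these kernels have entries at most $1/\mathrm{vol}(r_j)$. Let $\mu$ be any probability vector with this bound, and let $i\le\min\{t,N\}$. Lemma 2.1 and (C3) give
$$
\mu\big[|Y(i;\omega)-Y(i;\omega')|\big]\lesssim\frac{\|\omega-\omega'\|}{M\rho}.\tag{19}
$$

Fix $v$ and put $\mu_v=P_j(v,\cdot)$. We write $\mathbf P,\mathbf E$ for the following auxiliary sampling. First draw $o$ from $A(v,\cdot)$. Then independently draw a uniform edge $e$ at $o$, and edges $f_1,f_2$ from $B_1(o,\cdot)[\cdot]$ and $B_2(o,\cdot)[\cdot]$. Both are within distance $R$ of $e$, and
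$$
H_j(L)=\mathbf E\chi(X_{f_1}-L),\qquad H_{j+1}(L)=\mathbf E\chi(X_{f_2}-L).
$$

**Step 2: typical noise.** Split $[1,t]$ into blocks $I$ of length $w$. Using Lemma 3.2 at distance $R$, define
$$
\nu_v=\tfrac12\mathbf E(\nu_{ef_1}+\nu_{ef_2}),\qquad \beta_{v,I}=\tfrac12\mathbf E(\beta_{ef_1}+\beta_{ef_2}),
$$
where the functions $\beta$ are evaluated on the noise in $I$. By equivariance, $\nu_v$ is a row of the product of $A$ with a kernel. Its entries are therefore at most $1/\mathrm{vol}(r_j)$.

Let $\zeta=M^{-1/4}$ and $F_i(x)=\mathbb E\operatorname{avg}\chi(Y(i)-x)$. For regular $i\in I$, consider three nonnegative functions of $\omega$:
$$
\begin{aligned}
\Xi_1&=\sum_oA(v,o)\sum_{s=1,2}\sup_x\big|B_s(o,\cdot)[\chi(Y(i)-x)]-F_i(x)\big|,\\
\Xi_2&=\mu_v[(Y(i)-\log\Lambda)_+],\\
\Xi_3&=\beta_{v,I}+R\,\langle|a-a^{(w)}|^2\rangle_{\nu_v,I}.
\end{aligned}
$$

For fixed $x$, the expression inside the absolute value in $\Xi_1$ has mean zero by transitivity. Its standard deviation is $\lesssim1/M$ by (2) and (19). By monotonicity, the supremum is controlled up to $\zeta$ by at most $1/\zeta$ points at which $F_i$ equals a multiple of $\zeta$. Hence $\mathbb E\Xi_1\lesssim\zeta+1/(\zeta M)\lesssim\zeta$.

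Since $i$ is regular, $\mathbb E\Xi_2\le1$. By Lemmas 3.1 and 3.2, the numbers $\epsilon_I=\mathbb E\Xi_3$ satisfy
$$
\operatorname*{avg}_I\epsilon_I\lesssim1/M+R/\sqrt w\lesssim1/M.
$$

Let $\mathcal A_{v,i}$ be the set of noises for which each $\Xi_s$ is at most six times its mean. It has probability at least $1/2$. Put $\rho_{v,i}=\operatorname{dist}(\omega,\mathcal A_{v,i})$, and call $(v,i)$ *good* if $\rho_{v,i}<\rho$.

**Step 3: good pairs.** Fix $L$ and put $b=\log(\Lambda/\zeta)$. Consider the profile
$$
g=(\theta h-L+b+1)_+,\qquad\delta=t^{-1/2}\le|\theta|.
$$
Define $\Pi(i)=\sum_{s=1,2}\mathbf P(|g_e(i)-g_{f_s}(i)|>\zeta)$. Let $\mathcal E_i$ be the event that $i$ is regular, $(v,i)$ is good, and $Q_{j+1}<L\le Q_j$ at level $k_0+i$. We claim that
$$
\Pi(i)\ge\tfrac12M^{-1/5}\quad\text{and}\quad\mu_v[g(i)^2]\ge\tfrac12\qquad\text{on }\mathcal E_i.\tag{20}
$$

Indeed, for a good pair, (19) gives $\Xi_1\lesssim\zeta$. Since $F_i(b-1)\le\Lambda e^{1-b}\le3\zeta$, it follows that $\mathbf P(Y_{f_s}>b)\lesssim\zeta$. If $Y_f\le b$, then for every edge $e'$,
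$$
\chi(Y_f+\theta h_{e'}-L)=\chi(Y_f-b-1+g_{e'}).
$$
So replacing $h_{f_s}$ by $h_e$ in $\mathbf E\chi(Y_{f_s}+\theta h_{f_s}-L)$, for $s=1,2$, costs in total at most $\Pi(i)$ plus a term $\lesssim\zeta$.

After this replacement, both expectations are within $\Xi_1$ of the same number $\mathbf EF_i(L-\theta h_e)$, because $e$ and $f_s$ are independent given $o$. Thus $|H_j(L)-H_{j+1}(L)|-\Pi(i)\lesssim\zeta$. On $\mathcal E_i$ we have $H_j(L)-H_{j+1}(L)>M^{-1/5}$, which gives the first half of (20).

For the second half, $H_j(L)\ge0.9$ implies $\mathbf P(X_{f_1}>L,\ Y_{f_1}\le b)\ge\frac12$. On that event $g_{f_1}>1$.

Next we bound $\Pi$ from above. Suppose $(v,i)$ is good for some regular $i\in I$. Choose $\omega^\circ\in\mathcal A_{v,i}$ with $\|\omega-\omega^\circ\|<\rho$. Apply Lemma 3.2 on $I$ with the noise $\omega^\circ$, keeping the profile generated by $\omega$. By Lemma 2.2(b), a pair of edges contributes to the defect only if its activity under $\omega$ is zero. Hence
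$$
\mathcal N\le|a^{(w)}(\omega^\circ)-a(\omega)|^2\le2|a^{(w)}(\omega^\circ)-a(\omega^\circ)|^2+2|a(\omega^\circ)-a(\omega)|^2 .
$$
The first term is controlled by $\Xi_3(\omega^\circ)\le6\epsilon_I$. By Lemma 2.1 and (C3), the contribution of the second to $R\langle\mathcal N\rangle_{\nu_v,I}$ is
$$
\lesssim \frac{Rt\rho^2}{w\,\mathrm{vol}(r_j)}\le M^{-2}.
$$
Also $\mathcal C=\delta(1+tD)$ and $UM^6R\delta/\zeta\le1/M$. Therefore
$$
\operatorname*{avg}_{i\in I}\Pi(i)\lesssim\epsilon_I+\frac1M+\frac tM\langle D\rangle_{\nu_v,I}.
$$
Put $W_I=\max_{i\in I}\mu_v[g(i)^2]$. Combining the last bound with (20), we have in all cases
$$
\operatorname*{avg}_{i\in I}\mathbf 1_{\mathcal E_i}\lesssim M^{1/5}\Big(\min\{1,\epsilon_I+1/M\}\,W_I+\frac tM\langle D\rangle_{\nu_v,I}\Big).\tag{21}
$$

Let $\Gamma=\mathbb E\operatorname{avg}g(0)^2$. By invariance and (7) with constant $\mu$, we have $\mathbb Eg_{e'}(i)^2\lesssim\Gamma$ for all $e'$ and $i$. Likewise $\mathbb ED_u(i)$ does not depend on $u$, and $\sum_{i\le t}\mathbb ED_u(i)\lesssim\Gamma$. Since $\|\nabla\mu_v\|_1\lesssim U/r_j$ by (1), Lemma 2.2(d) gives
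$$
\mathbb EW_I\lesssim\Gamma+\frac U{r_j}\Big(w\delta\Gamma+\frac1\delta\sum_{i\in I}\mathbb ED_v(i)\Big).
$$
The average over $I$ of the second term is $\lesssim Uw\Gamma/(r_j\sqrt t)\le\Gamma/M$, by (C2). So (21) yields $\operatorname{avg}_{i\le t}\mathbb P(\mathcal E_i)\lesssim M^{-4/5}\Gamma$.

By (9), $\int e^L\Gamma\,dL=2e^{b+1}Z(k_0)\lesssim M^{1/4}Z(k_0)$. We conclude that
$$
\operatorname*{avg}_{i\le t}\int e^L\,\mathbb P(\mathcal E_i)\,dL\lesssim M^{-1/2}Z(k_0).\tag{22}
$$

**Step 4: the remaining pairs.** Fix a regular $i$ and an integer $q\ge1$. Suppose $q\rho\le\rho_{v,i}<(q+1)\rho$. Then $\Xi_2\le8q$ by (19), so $\mathbf P(Y_{f_1}>\log\Lambda+20q)\le0.4$. Since $\mathbf P(X_{f_1}>Q_j)\ge0.9$, we obtain
$$
e^{Q_j}\le2\Lambda e^{20q}\mu_v[e^{\theta h(i)}].
$$

Let $\mathcal B=\{v:\rho_{v,i}\ge q\rho\}$, and define
$$
\varphi_u=\exp\big(-t^{-2/3}(\operatorname{dist}(u,\mathcal B)-R)_+\big),
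$$
with $\varphi=0$ if $\mathcal B$ is empty. The kernel $P_j$ is doubly stochastic and has range at most $8r_j\le R$. Hence $\sum_{v\in\mathcal B}\mu_v\le\varphi$. By Lemma 2.2(e),
$$
\sum_{v\in\mathcal B}\mu_v[e^{\theta h(i)}]\le2\,\varphi[e^{X(k_0)}].
$$
The weight $\varphi$ depends only on $\omega$, so it is independent of $X(k_0)$. Using (2) and $\mathrm{vol}(R+qt)\le\mathrm{vol}(2t)^q$,
$$
\mathbb E\varphi_u\le C\,\mathrm{vol}(2t)^qe^{-cq\rho}+e^{-qt^{1/3}}\le Ce^{-c'qM}
$$
for an absolute constant $c'>0$. Summing over $q$ gives
$$
\operatorname*{avg}_v\mathbb E\big[e^{Q_j};\,(v,i)\text{ not good}\big]\le C\Lambda e^{-cM}Z(k_0).\tag{23}
$$

**Step 5: summation.** By (18), (22) and (23),
$$
\frac1t\sum_{i\text{ regular}}\Delta_j(k_0+i)\lesssim M^{-1/2}Z(k_0).
$$
Sum over $1\le k_0<N$. Each $k\in(t,N]$ appears at least $t/2$ times, so
$$
\sum_{t<k\le N}\Delta_j(k)\lesssim M^{-1/2}\sum_{k=1}^NZ(k).
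$$

It remains to treat $k\le\min\{t,N\}$. Repeat the argument with $k_0=0$, $i=k$ and $\Lambda=Z(k)$, omitting $\Xi_3$. Now $h=0$, so $\Pi=0$, and (20) shows that $\mathcal E_i$ is empty. Thus (23) alone gives $\Delta_j(k)\le Ce^{-cM}Z(k)$. The lemma follows from (C2). ∎

We can now move through all the radii.

**Lemma 4.2.** *Under (C1)–(C4), $\operatorname{avg}_{1\le k\le N}Z(k)\le50$ for both $\theta$ and $-\theta$.*

*Proof.* We use induction on $N$, which supplies the extra hypothesis of Lemma 4.1. Let $\bar Z$ be the larger of the two averages. It is finite by (4).

We start at the smallest radius. Let $e\ni v$. If $X_e>Q_0+2$, then $H_0(X_e-2)<0.95$. In that case the edges $f$ with $X_f<X_e-1$ have mass more than $0.05$ under $P_0(v,\cdot)[\cdot]$. So in all cases,
$$
\exp(X_e)\le\exp(Q_0+2)+40\,P_0(v,\cdot)\big[\,|\exp(X_e)-\exp(X)|\,\big].
$$
Average over $e\ni v$, take expectations, and sum over $k$. By Lemma 2.3(c) and (C1), the last term contributes at most $\frac12\sum_kZ(k)$ if $c_0$ is small. Hence $\sum_kZ(k)\le15\sum_k\mathbb Ee^{Q_0(k)}$.

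At the largest radius, $P_p$ is uniform. So at least nine tenths of the edges have $X>Q_p$. Since $X$ has average zero, the lowest tenth of its values has mean at most $-9Q_p$. Jensen's inequality gives
$$
e^{Q_p}\le\big(10\operatorname{avg}e^{-X}\big)^{1/9}.
$$

Connecting the two ends by Lemma 4.1 and (C1), and using Jensen's inequality once more, we get
$$
\bar Z\le15\big((10\bar Z)^{1/9}+\bar Z/40\big).
$$
This implies $\bar Z\le50$. ∎

## 5 Upper Bound on the Gap

We first translate the potential bound back to loads.

**Lemma 5.1.** *Let $0<\theta\le1/4$. If the conclusion of Lemma 4.2 holds for $N$, then $\sigma(N)\le C/\theta$. If it holds for all $N$, then for all $m\ge1$ and $x\ge1$,*
$$
\mathbb P\big(\mathrm{Gap}(m)>Cx\,\theta^{-1}\log n\big)\le n^{-x}.
$$

*Proof.* Restarting at level $k$ gives $X(N)=Y+\theta h$, where $Y$ has the law of $X(N-k)$. By Lemma 2.1, $\mathbb E\operatorname{avg}e^{\theta h}\le Z(k)$. So $\mathbb E\operatorname{avg}e^{X(N)/2}\le\frac12(Z(k)+Z(N-k))$. Averaging over $0\le k\le N$ and using both signs,
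$$
\mathbb E\operatorname{avg}e^{\theta|\hat S(N)|/2}\le100.
$$
This gives the bound on $\sigma(N)$.

For integers $i\ge0$ and $L\ge1$, let $\mathcal F_i$ be the event $\min S(i+L)<\max S(i)$. It requires that $\operatorname{avg}S$ increase by less than $L/2$ between these two levels, or that $\max|\hat S|>L/4$ at one of them. By (4), Chernoff's bound and the last display,
$$
\mathbb P(\mathcal F_i)\le e^{-cL}+200n^2e^{-\theta L/8}.
$$

Let $\tau$ be the arrival time of the $m$-th ball, and let $k=\lfloor m/n\rfloor$. Some bin has at most $k$ balls at time $\tau$, so $\tau<\max S(k+1)$. If another bin has at least $k+L+2$ balls, then $\min S(k+L+1)\le\tau$ by (4), and $\mathcal F_{k+1}$ occurs.

Similarly, suppose some bin has fewer than $k-L-1$ balls, so that $\tau<\max S(k-L-1)$. Another bin has at least $k$ balls, so $\min S(k-1)\le\tau$, and $\mathcal F_{k-L-1}$ occurs.

Outside these two events, $\mathrm{Gap}(m)\le2L+2$. Take $L$ to be a large multiple of $x\theta^{-1}\log n$. ∎

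To verify (C1)–(C4) we use the following theorem of Tessera and Tointon [TT, Corollary 1.5]; see also [HT, Section 5].

> For every integer $q\ge1$ there are $c_q,C_q>0$ with the following property. In any connected, locally finite, vertex-transitive graph, if $\mathrm{vol}(r)\le c_qr^{q+1}$ for some $r\ge1$, then $\mathrm{vol}(r')\le C_q(r'/r)^q\,\mathrm{vol}(r)$ for all $r'\ge r$.

**Theorem 5.2.** *For every $d$ and every $\varepsilon\in(0,1/2]$ there are $C=C(d,\varepsilon)$ and $n_0=n_0(d,\varepsilon)$ such that the following holds. Let $G$ be a connected vertex-transitive graph of degree $d$ on $n\ge n_0$ vertices, with $\mathrm{diam}\le n^{1-\varepsilon}$. Then for all $m\ge1$ and $x\ge1$,*
$$
\mathbb P\Big(\mathrm{Gap}(m)>Cx\Big(\log n+\frac{\mathrm{diam}}{n^{1/2-\varepsilon}}\Big)\Big)\le n^{-x}.
$$
*In particular, $\sup_m\mathbb E[\mathrm{Gap}(m)]=O(\log n+\mathrm{diam}/n^{1/2-\varepsilon})$.*

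*Proof.* Here $\lesssim$ hides constants depending on $d$ and $\varepsilon$. Put
$$
\kappa=1/d,\qquad\gamma=\varepsilon/200,\qquad J=\lceil1/\gamma\rceil,\qquad W=n/\mathrm{diam}\ge n^\varepsilon.
$$

**Volume growth.** For $1\le r\le\mathrm{diam}$ we have
$$
\mathrm{vol}(r)\gtrsim\min\{r^2,rW\},\qquad\mathrm{vol}(r)\gtrsim\min\Big\{r^3,\frac{r^2n}{\mathrm{diam}^2}\Big\},\qquad\log\mathrm{vol}(r^{10})\lesssim\mathrm{vol}(r)^\gamma.\tag{24}
$$
The first two bounds are the growth theorem with $q=1,2$ and $r'=\mathrm{diam}$.

For the third, take $q=\lceil10/\gamma\rceil$. If $\mathrm{vol}(r)>c_qr^{q+1}$, use $\log\mathrm{vol}(r^{10})\le r^{10}\log(d+1)$. Otherwise use $\mathrm{vol}(r^{10})\le C_qr^{9q}\mathrm{vol}(r)$ and $r\le\mathrm{vol}(r)$.

For $1\le k\le\min\{W^4,n^2\}$, the ball of radius $\lceil k^{1/4}\rceil$ has volume $\gtrsim\sqrt k$, either by (24) or because it is the whole graph. So Lemma 2.3(b) gives a constant $C_\sigma=C_\sigma(d)\ge1$ such that
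$$
\sigma(k)^2\le C_\sigma\sqrt k\qquad\text{for }k\le\min\{W^4,n^2\}.\tag{25}
$$

**Choice of parameters.** Let $r_0$ be at least a large constant, and put $\theta=c_0\kappa/r_0$. Take $r_j=2^jr_0$, stopping at the first radius that is at least $\mathrm{diam}$. Let $M_j$ be the least power of two with $M_j^J\ge14r_j$. Then (C2) holds. So does (C1), provided $\theta^2n\ge100\log n$.

Write $r=r_j<\mathrm{diam}$ and $\mathsf v=\mathrm{vol}(r)$. We have $R\lesssim r$, $M\lesssim r^\gamma$ and $U\lesssim r$, so $2t\le r^{10}$. Now (24) gives
$$
M,U\lesssim\mathsf v^\gamma,\qquad\rho\lesssim\mathsf v^{2\gamma},\qquad t\lesssim r^2\mathsf v^{18\gamma},\qquad t/w\lesssim\mathsf v^{14\gamma}.
$$
In particular $t\le n^2$ for large $n$. The right side of (C3) is $\lesssim\mathsf v^{24\gamma}(\theta^2\min\{r^2,N\}+r)$. Since $\mathsf v\gtrsim r^{1+\varepsilon}$, we have $r\lesssim\mathsf v^{1-\varepsilon/2}$. So (C3) holds for large $r_0$ as soon as
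$$
\theta^2\min\{r^2,N\}\lesssim\mathsf v^{1-26\gamma}.\tag{26}
$$

**Case 1: $\mathrm{diam}\le n^{(1-\varepsilon)/2}$.** Here $W^4\ge n^2$, so (25) gives (C4) for every $N$. By (24), $\mathsf v\gtrsim r^{2+\varepsilon}$. Hence $r^2\lesssim\mathsf v^{1-\varepsilon/3}$, which gives (26).

We may therefore take $r_0$, and with it $\theta$, to be constant. Then $\theta^2n\ge100\log n$ for large $n$, and Lemmas 4.2 and 5.1 prove the theorem.

**Case 2: $\mathrm{diam}>n^{(1-\varepsilon)/2}$.** Define
$$
r(N)=\Big\lceil n^{13\gamma}\big(1+\min\{\sqrt N,\mathrm{diam}\}/W\big)^{1/2}\Big\rceil ,
$$
and let $r(\infty)$ be its value for $N\ge\mathrm{diam}^2$. By (24),
$$
\min\{r^2,N\}/\mathsf v\lesssim1+\min\{\sqrt N,\mathrm{diam}\}/W.
$$
So any $r_0\in[r(N),r(\infty)]$ satisfies (26). It also satisfies $\theta^{-2}\lesssim n^{1-2\varepsilon+26\gamma}$, so that $\theta^2n\ge100\log n$ for large $n$. Only (C4) remains.

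We extend (25) to all $k\le n^2$ by induction. Let $W^4<N\le n^2$, and suppose the bound holds for $k<N$. Then (C4) holds for $N$. Lemmas 4.2 and 5.1 with $r_0=r(N)$ give
$$
\sigma(N)^2\lesssim r(N)^2\lesssim n^{26\gamma}\sqrt N/W\le n^{26\gamma-\varepsilon}\sqrt N .
$$
For large $n$ this implies $\sigma(N)^2\le C_\sigma\sqrt N$, which completes the induction.

Since $t\le n^2$, condition (C4) now holds for every $N$. Apply Lemmas 4.2 and 5.1 with $r_0=r(\infty)$. The theorem follows, because in this case
$$
\theta^{-1}\log n\lesssim n^{13\gamma}\Big(1+\frac{\mathrm{diam}}{\sqrt n}\Big)\log n\lesssim\frac{\mathrm{diam}}{n^{1/2-\varepsilon}}.
$$
∎

## 6 Discussion and Future Work

Theorem 5.2 and the lower bounds of [BF, Ok1] identify $1/2$ as the critical diameter exponent for greedy allocation on bounded-degree vertex-transitive graphs. Below it, every such graph has logarithmic gap. At each larger exponent, some have polynomial gap.

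The theorem has two limitations. It loses a factor $n^\varepsilon$ once the diameter reaches $\sqrt n$. It also does not cover diameters $n^{1-o(1)}$, including the cycle, because the induction that verifies (14) needs $n/\mathrm{diam}$ to be at least a power of $n$. We expect the true order on all bounded-degree vertex-transitive graphs to be $\log n+\mathrm{diam}/\sqrt n$.

**Comparison with averaging.** The bounds for averaging in [BHHKR, Kra] need no symmetry. Our proof uses transitivity in an essential way, to ensure that a freshly started copy has the same distribution around every vertex. It also uses unit balls, since weighted balls destroy the monotonicity behind (5). The weighted process would need a different comparison.

## Appendix A: The Hypercube, Upper Bound on the Gap

The constants $c_0$ and $50$ in Section 4 are absolute, and all other losses are polynomial in the degree. When balls grow quickly, a single application of Lemma 4.1 absorbs these losses.

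**Theorem A.1.** *There is an absolute constant $C$ such that the following holds. Let $G$ be connected, vertex-transitive and edge-transitive, and suppose that $\mathrm{vol}(r)\ge(2d\cdot\mathrm{diam})^C$. Then for all $m\ge1$ and $x\ge1$,*
$$
\mathbb P(\mathrm{Gap}(m)>Cxr\log n)\le n^{-x}.
$$

*Proof.* Put $P=2d\cdot\mathrm{diam}$, so that $\log n\le P$. We may assume $r\le\mathrm{diam}$. Take $\kappa=J=1$, the two radii $r_0=r$ and $r_1=2\,\mathrm{diam}$, and $\theta=c_0/r$.

Lemma 2.3(b) at radius $\mathrm{diam}$ gives (14) for all $k\le n^2$, with $C_\sigma=P^{O(1)}$. Choose a power of two $M=P^{O(1)}$ large enough that (C2) holds and $M^{-1/5}\le1/40$. Then $U$, $t$ and $\rho$ are all $P^{O(1)}$.

If $C$ is large, the bound $n\ge\mathrm{vol}(r)\ge P^C$ gives (C3), $t\le n^2$, and $\theta^2n\ge100\log n$. So (C1)–(C4) hold for every $N$, and Lemmas 4.2 and 5.1 apply. ∎

On the hypercube, $d=\mathrm{diam}=\log_2n$ and $\mathrm{vol}(r)\ge\binom dr$. A constant $r$ therefore works for all large $d$. Together with the lower bound of [BF], this gives $\sup_m\mathbb E[\mathrm{Gap}(m)]=\Theta(\log n)$.
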